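\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Green}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\down}[2]{\mathord{\downarrow}^{(#1)}_{(#2)}}

\begin{document}

\title{Counting self-evacuating tabloids by a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
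Chmutov, Frieden, Kim, Lewis, and Yudovina proved that the number of tabloids fixed by affine evacuation obeys a domino recurrence and is the value of a Green's polynomial at $-1$. We give a short proof by linear algebra. Evacuation is deformed to a linear involution whose trace counts its fixed points, and the recurrence comes from splitting this trace along the eigenspaces of two triangular matrices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is \emph{affine evacuation}, an involution on the tabloids of a given shape introduced by Chmutov--Frieden--Kim--Lewis--Yudovina \cite{CFKLY}. Like Sch\"utzenberger's involution in the finite case, it records what happens to the output of a Robinson--Schensted correspondence when a permutation matrix is rotated by $180$ degrees. The main enumerative theorem of \cite{CFKLY} says that the number $t(\la)$ of its fixed points of shape $\la$ is a Green's polynomial evaluated at $-1$, and that $t(\la)$ satisfies a recurrence in which a domino is removed from $\la$.

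We know of two earlier proofs. The one in \cite{CFKLY} passes by RSK to pairs of tableaux. It counts the fixed insertion tableaux by a theorem of Stembridge \cite{Stembridge}, and the fixed recording tableaux by the theorems of Kirillov--Schilling--Shimozono \cite{KSS} on evacuation and charge under the rigged configuration bijection. The proof of Kim \cite{KimInvolution} uses Bezrukavnikov's equivalence of categories, the canonical basis in the $K$-theory of a Springer fiber, and Xi's description of the asymptotic Hecke algebra. Both arguments establish the Green's polynomial formula first; the recurrence is then inherited from a recurrence for Green's polynomials \cite{KimSpringer}. A direct proof of the recurrence for shapes with distinct parts is reported in \cite[\S5.1]{CFKLY} only for at most two rows.

Our plan is to prove the recurrence directly. In Section~\ref{sec:evac}, we deform evacuation to a linear involution $E$, depending on a parameter $q$, of the vector space spanned by the tabloids. The trace of an involution is an integer, so it does not depend on $q$ and equals $t(\la)$. In Section~\ref{sec:count}, we compute this trace and obtain the main theorem (Theorem~\ref{thm:main}). When $\la$ has distinct parts, two commuting triangular matrices split the space into summands $M^{a,b}$, one for each ordered pair of rows. The map $E$ exchanges $M^{a,b}$ with $M^{b,a}$, and on $M^{a,a}$ it is the corresponding involution for the shape with two cells removed from row $a$. This is the recurrence. Repeated parts and the Green's polynomial each take a short calculation. Section~\ref{sec:remarks} contains remarks on the origins of the method and an open question.

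No result of \cite{CFKLY} is assumed; the existence of affine evacuation and its description by the combinatorial $R$-matrix are recovered along the way. The enumeration uses three textbook facts: Knuth's theorem, the Bernstein presentation of the affine Hecke algebra, and the Pieri rule for Hall--Littlewood functions. Basic properties of the affine Robinson--Schensted correspondence are used only to identify our involution with affine evacuation.

\section{Background}
\label{sec:background}

\subsection{Tabloids and Knuth moves}

Let $\mu=\langle\mu_1,\ldots,\mu_d\rangle$ be a composition of $n\geq1$, with zero parts allowed. A \emph{tabloid} of shape $\mu$ distributes the residues modulo $n$ among $d$ rows, with $\mu_a$ of them in row $a$. We identify it with the word $u=u_1\cdots u_n$ in which $u_k$ is the row containing $k$, and we read positions modulo $n$. Let $\TT(\mu)$ be the set of these words, and let $u^\circ\in\TT(\mu)$ be the weakly decreasing one. \emph{Promotion} is the rotation
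\[
\pi(u_1\cdots u_n)=u_nu_1\cdots u_{n-1}.
\]
The \emph{descent set} $\Des(u)$ consists of the residues $k$ with $u_k<u_{k+1}$, that is, with $k+1$ in a lower row than $k$. The words with at most one descent are the rotations of $u^\circ$, and each is determined by its shape and descent set.

A \emph{Knuth move} is an exchange of two cyclically adjacent letters for which the old and new descent sets are incomparable. For $n\geq3$, it has \emph{type} $k$ if one of the two descent sets meets $\{k,k+1\}$ in $\{k\}$ and the other meets it in $\{k+1\}$. The moves of type $k$ are exactly the following changes in the factor $u_ku_{k+1}u_{k+2}$:
\begin{equation}
\label{eq:knuth}
xyz\longleftrightarrow yxz\quad(x<z\leq y),
\qquad\qquad
xyz\longleftrightarrow xzy\quad(z\leq x<y).
\end{equation}
Indeed, starting from $x<y\geq z$, the exchange must involve $y$ (for $n=3$, exchanging $x$ and $z$ creates no descent at $k+1$), and the inequalities say which of the two options works. In particular, a word takes part in at most one move of each type.

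The next lemma is \cite[Lem.~7.4]{CLP}. We include a proof, which is the cyclage argument of Lascoux and Sch\"utzenberger \cite{LS}.

\begin{lemma}
\label{lem:connected}
Every word in $\TT(\mu)$ is connected by moves \eqref{eq:knuth} to a rotation of $u^\circ$.
\end{lemma}

\begin{proof}
Rotation carries moves to moves, so we may use rotations as well. Reverse all words. The moves of types $1,\ldots,n-2$ then become the usual Knuth relations, which connect a word to the row reading word of its insertion tableau \cite[Ch.~2]{Fulton}. Suppose that the first row $v$ of this tableau begins with the $j$ smallest letters of the word, counted with multiplicity, where $0\leq j<n$. Rotate the reading word $v'v$ to $vv'$. When $v'$ is inserted into $v$, the first $j$ entries are never bumped, and a smallest remaining letter ends up in position $j+1$ of the first row. Thus we can increase $j$ until $j=n$, at which point the word is the reverse of $u^\circ$.
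\end{proof}

\subsection{Affine permutations and AMBC}

An (extended) \emph{affine permutation} is a bijection $w\colon\ZZ\to\ZZ$ with $w(k+n)=w(k)+n$. Its descents are the residues $k$ with $w(k)>w(k+1)$. Knuth moves and their types are defined as above, the exchange being made periodically. Rotating the matrix of $w$ gives the affine permutation
\[
r(w)\colon k\mapsto n+1-w(n+1-k).
\]
The \emph{affine matrix ball construction} (AMBC) of Chmutov--Pylyavskyy--Yudovina \cite{CPY}, which builds on work of Shi, attaches to $w$ two tabloids $P(w)$ and $Q(w)$ of the same partition shape, together with a weight that we do not need. Every such pair of tabloids occurs.

\begin{proposition}[{\cite[Props.~3.1, 3.6 and Thm.~3.11]{CLP}, \cite[\S9]{CPY}}]
\label{prop:ambc}
Let $w$ be an affine permutation.
\begin{enumerate}
\item $P(w)=Q(w^{-1})$ and $\Des(w)=\Des(Q(w))$.
\item If $w$ and $w'$ differ by a Knuth move, then so do $Q(w)$ and $Q(w')$.
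\item If $Q(w)$ has shape $\la$, then $\la_1+\cdots+\la_j$ is the largest number of residue classes in a union of $j$ periodic subsets of $\ZZ$ (of period $n$) on each of which $w$ is increasing.
\end{enumerate}
\end{proposition}

\emph{Affine evacuation} is, by definition, the map $Q(w)\mapsto Q(r(w))$. That it is well defined will follow from Proposition~\ref{prop:identify}.

\subsection{Hecke operators}

Let $K=\mathbb{Q}(q)$, and let $M_\mu$ be the $K$-vector space with basis $\TT(\mu)$. A vector or matrix is \emph{regular} if its entries have no pole at $q=0$. We write $A\equiv B$ if $A$ and $B$ are regular and agree at $q=0$. The symbol $\chi(\cdot)$ is $1$ or $0$ according as its argument is true or false.

For $n\geq2$ and $k$ modulo $n$, let $T_k$ act on the letters in positions $k,k+1$ by Jimbo's operator \cite{Jimbo}:
\begin{equation}
\label{eq:T}
\begin{aligned}
T(xy)&=q^{\chi(x=y)}\,yx+\chi(x<y)\,(q-q^{-1})\,xy,\\
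T^{-1}(xy)&=q^{-\chi(x=y)}\,yx-\chi(x>y)\,(q-q^{-1})\,xy.
\end{aligned}
\end{equation}
These operators satisfy the braid relations, $(T_k-q)(T_k+q^{-1})=0$, and $\pi T_k\pi^{-1}=T_{k+1}$. Thus $M_\mu$ is a module for the extended affine Hecke algebra $\HH_n$, which is generated by $T_1,\ldots,T_{n-1}$ and $\pi^{\pm1}$. Put
\[
X_k=T_{k-1}\cdots T_1\,\pi\,T_{n-1}^{-1}\cdots T_k^{-1}\qquad(1\leq k\leq n).
\]
All that we need about $\HH_n$ is the following part of the Bernstein presentation.

\begin{proposition}[{\cite[\S3]{Lusztig}, \cite[\S\S3.2, 4.2]{MacAHA}}]
\label{prop:bernstein}
The elements $X_1,\ldots,X_n$ commute, and for $1\leq k<n$ the element $T_k$ commutes with $X_j$ whenever $j\neq k,k+1$. The algebra $\HH_n$ is spanned by the products $fT_{k_1}\cdots T_{k_m}$, where $f$ is a Laurent monomial in the $X_j$ and $1\leq k_1,\ldots,k_m<n$.
\end{proposition}

For $x<y$, the vector $\alpha\,xy+\beta\,yx$ is multiplied by $q$ under $T$ exactly when $\alpha=q\beta$. Hence the vectors of $M_\mu$ on which $T_1,\ldots,T_{n-1}$ all act by $q$ are precisely the multiples of
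\[
\Omega_\mu=\sum_{u\in\TT(\mu)}q^{\#\{1\leq j<k\leq n\,:\,u_j<u_k\}}\,u .
\]
Note that $\Omega_\mu\equiv u^\circ$.

\section{Affine evacuation}
\label{sec:evac}

In this section, we construct the linear involution $E_\mu$, show that its value at $q=0$ is a permutation $e$ of the tabloids, and check that $e$ is affine evacuation.

\subsection{A deformation of evacuation}

Fix a letter $i<d$ and a word $u\in\TT(\mu)$. Regard each $i$ as a left parenthesis and each $i+1$ as a right parenthesis, ignore the other letters, and match the parentheses cyclically. We call the matched pairs \emph{arcs} and the unmatched parentheses \emph{free}. The matching is characterized by these properties: each arc runs forward from an $i$ to an $i+1$, arcs do not cross, no free letter lies under an arc, and all free letters are equal.

Let $s_i(u)$ be obtained by changing all free letters from $i$ to $i+1$ or vice versa. It has the same arcs as $u$, and its shape $s_i\mu$ is $\mu$ with $\mu_i$ and $\mu_{i+1}$ exchanged. This is the Lascoux--Sch\"utzenberger reflection \cite{LS}; on tabloids it is the combinatorial $R$-matrix \cite{NY}. Let $\gamma$ be the reverse-complement map,
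\[
\gamma(u)_k=d+1-u_{n+1-k},
\]
which reverses the shape.

\begin{theorem}
\label{thm:E}
There is a unique linear operator $E=E_\mu$ on $M_\mu$ such that
\begin{equation}
\label{eq:E}
ET_k=T_{n-k}E\quad(1\leq k<n),\qquad E\pi=\pi^{-1}E,\qquad E\Omega_\mu=\Omega_\mu.
\end{equation}
It is an involution. If $\sigma=s_{i_1}\cdots s_{i_m}$ is any product that carries the reverse of $\mu$ to $\mu$, then $E\equiv\sigma\gamma$.
\end{theorem}

In particular, the permutation $e:=\sigma\gamma$ of $\TT(\mu)$ is an involution and does not depend on the choice of $\sigma$. The proof rests on two lemmas, one for existence and one for uniqueness.

\subsection{Deforming the combinatorial $R$-matrix}

Keep $i$ fixed. For an arc $\alpha$ of $u$, let $\tau_\alpha$ exchange the letters at its two ends, and put
\[
\wh u=\prod_\alpha(1-q\tau_\alpha)\,u .
\]
Since $\wh u\equiv u$, these vectors form a basis of $M_\mu$. Define $S_i\colon M_\mu\to M_{s_i\mu}$ by $S_i\wh u=\wh{s_i(u)}$. The matrix of the change of basis and its inverse are both congruent to the identity, so $S_i\equiv s_i$.

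\begin{example}
For $i=1$, the word $u=213121$ has arcs from position $4$ to $5$ and from $6$ to $1$. Thus $s_1(u)=223121$ and
\[
\wh u=213121-q\cdot213211-q\cdot113122+q^2\cdot113212 .
\]
\end{example}

\begin{lemma}
\label{lem:S}
The map $S_i$ is an isomorphism of $\HH_n$-modules.
\end{lemma}

\begin{proof}
If $\mu_i=\mu_{i+1}$ then $S_i$ is the identity, so assume that there are free letters. The map is bijective and commutes with $\pi$ by construction. We compare the actions of $T_k$ on $\wh u$ and $\wh{s_i(u)}$.

Suppose that at most one of $u_k,u_{k+1}$ lies in $\{i,i+1\}$, and let $\tau_k$ exchange positions $k$ and $k+1$. The letters in these positions compare in the same way in all words occurring in $\wh u$ or $\wh{s_i(u)}$. Hence $T_k$ acts on both vectors as the same linear combination of $1$ and $\tau_k$. As $\tau_k$ does not disturb the cyclic order of the parentheses, it commutes here with $s_i$ and with $u\mapsto\wh u$. So $S_iT_k\wh u=T_kS_i\wh u$.

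Suppose now that both letters lie in $\{a,b\}$, where $a=i$ and $b=i+1$. The vector $\wh u$ is a tensor product with one factor $\omega=ab-q\,ba$ for each arc. The operator $U=q-T$ kills $aa$ and $bb$, and $U(ab)=q^{-1}\omega$, $U(ba)=-\omega$. It follows that, for $x\in\{a,b\}$,
\[
U\omega=(q+q^{-1})\,\omega,\qquad
(1\otimes U)(\omega\otimes x)=-x\otimes\omega,\qquad
(U\otimes1)(x\otimes\omega)=-\omega\otimes x .
\]
These identities give the action of $U_k=q-T_k$ on $\wh u$:
\begin{itemize}
\item If $k$ and $k+1$ are both free, then $U_k\wh u=0$.
\item If an arc runs from $k$ to $k+1$, then $U_k\wh u=(q+q^{-1})\wh u$.
\item If an arc runs from $j$ to $k$, then $U_k\wh u=-\wh v$. In $v$, an arc runs from $k$ to $k+1$, and $j$ takes over the former role of $k+1$, as a free letter or as an end of an arc.
\item If an arc runs from $k+1$ to $j$, the same holds, with $j$ taking over the role of $k$.
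\end{itemize}
Since free letters exist and do not lie under arcs, no arc runs from $k+1$ around to $k$, and the list covers all cases. The new arcs in the last two cases neither cross nor cover a free letter, so they are the arcs of $v$. In every case, the scalar and the resulting arcs depend only on the arcs of $u$, and not on whether the free letters are $a$ or $b$. Thus $S_iU_k\wh u=U_kS_i\wh u$.
\end{proof}

\subsection{Knuth moves at $q=0$}

Let $D_k$ be the diagonal operator $u\mapsto\chi(u_k<u_{k+1})\,u$. By \eqref{eq:T},
\[
U_k=q-T_k=q^{-1}D_k-\tau_k+(\text{a regular diagonal operator}).
\]
Thus $qU_k\equiv D_k$. For $n\geq3$, put $C_k=q(U_kU_{k+1}-U_{k+1}U_k)$. Diagonal operators commute, so $C_k$ is regular and
\[
C_k\equiv(\tau_{k+1}D_k-D_k\tau_{k+1})+(D_{k+1}\tau_k-\tau_kD_{k+1}).
\]
On the factor in positions $k,k+1,k+2$, this reads
\[
C_k(xyz)\equiv\bigl(\chi(x<y)-\chi(x<z)\bigr)\,xzy+\bigl(\chi(x<z)-\chi(y<z)\bigr)\,yxz .
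\]
Comparing with \eqref{eq:knuth}, we find that
\begin{equation}
\label{eq:C}
C_ku\equiv
\begin{cases}
\pm u'&\text{if a Knuth move of type $k$ takes $u$ to $u'$,}\\
0&\text{if $u$ admits no such move.}
\end{cases}
\end{equation}

\begin{lemma}
\label{lem:cyclic}
We have $M_\mu=\HH_n\Omega_\mu=K[X_1^{\pm1},\ldots,X_n^{\pm1}]\,\Omega_\mu$.
\end{lemma}

\begin{proof}
Consider the set of words $u$ for which $\HH_n\Omega_\mu$ contains a vector congruent to $u$. It contains $u^\circ$ and is closed under rotation. By \eqref{eq:C}, it is closed under the moves \eqref{eq:knuth}. By Lemma~\ref{lem:connected}, it is all of $\TT(\mu)$. Choosing one such vector for each word gives a matrix congruent to the identity, and hence a basis of $M_\mu$. The second equality follows from Proposition~\ref{prop:bernstein}, since $T_1,\ldots,T_{n-1}$ act on $\Omega_\mu$ by scalars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
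Directly from the definitions, $\gamma T_k=T_{n-k}\gamma$ and $\gamma\pi=\pi^{-1}\gamma$. By Lemma~\ref{lem:S}, the operator $F=S_{i_1}\cdots S_{i_m}\gamma$ on $M_\mu$ satisfies the first two relations in \eqref{eq:E}, and $F\equiv\sigma\gamma$. Each of $T_1,\ldots,T_{n-1}$ acts on $F\Omega_\mu$ by $q$, so $F\Omega_\mu=c\,\Omega_\mu$ for some $c\in K$. This scalar is regular, being the coefficient of $u^\circ$ in $F\Omega_\mu$. At $q=0$ we get $\sigma\gamma(u^\circ)=c(0)\,u^\circ$, so $c(0)=1$. Thus $E=c^{-1}F$ satisfies \eqref{eq:E}, and $E\equiv\sigma\gamma$.

The relations \eqref{eq:E} determine $E$ on $\HH_n\Omega_\mu$, which is $M_\mu$ by Lemma~\ref{lem:cyclic}. Likewise $E^2=1$, because $E^2$ commutes with $\HH_n$ and fixes $\Omega_\mu$.
\end{proof}

\subsection{Evacuation and AMBC}

The next result recovers \cite[Thm.~3.1]{CFKLY} and the algorithm of \cite[\S3.3]{CFKLY}. The induction along Knuth moves is the one used there.

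\begin{proposition}
\label{prop:identify}
For every affine permutation $w$, one has $Q(r(w))=e(Q(w))$ and $P(r(w))=e(P(w))$.
\end{proposition}

\begin{proof}
Assume $n\geq2$. By \eqref{eq:E}, $EU_k=U_{n-k}E$ for all $k$ modulo $n$, and so $EC_k=-C_{n-k-1}E$ when $n\geq3$. Setting $q=0$ in the relations for $qU_k$ and $C_k$ shows that $e$ turns a descent at $k$ into a descent at $n-k$, and a move of type $k$ into one of type $n-k-1$. The map $r$ does the same by its definition, and it preserves shapes by Proposition~\ref{prop:ambc}(3).

We induct on the number of moves needed for $Q(w)$ in Lemma~\ref{lem:connected}. If $Q(w)$ has at most one descent, then $Q(r(w))$ and $e(Q(w))$ have the same shape and the same descent set, of size at most one, so they are equal. Otherwise, let the first move have type $k$. The values $w(k),w(k+1),w(k+2)$ are then not monotone, and exchanging the largest and the smallest is a move of type $k$, say from $w$ to $w'$. By Proposition~\ref{prop:ambc} and the uniqueness of moves of a given type, $Q(w')$ is the result of our first move. So $Q(r(w'))=e(Q(w'))$ by induction. Both $Q(r(w))$ and $e(Q(w))$ are joined to this word by a move of type $n-k-1$, and therefore they coincide. The statement for $P$ follows since $r(w^{-1})=r(w)^{-1}$.
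\end{proof}

\section{Enumeration of self-evacuating tabloids}
\label{sec:count}

Let $t(\mu)$ be the number of fixed points of $e$ on $\TT(\mu)$, with $t(\mu)=1$ when $|\mu|=0$. In this section we state and prove the theorem that determines these numbers.

\subsection{Statement of the main result}

We follow the notation of \cite[Ch.~III]{Macdonald}. For a partition $\la$, let $\la'$ be its conjugate, let $m_j=\la'_j-\la'_{j+1}$ be the multiplicity of $j$ as a part, and let $b(\la)=\sum_i(i-1)\la_i$. The \emph{Green's polynomials} $\Green^\la_\rho$ are defined by expanding power sums in Hall--Littlewood functions:
\[
p_\rho(x)=\sum_\la z^{b(\la)}\,\Green^\la_\rho(z^{-1})\,P_\la(x;z).
\]
Let $\rho_2(n)$ be the partition of $n$ with $\lfloor n/2\rfloor$ parts equal to $2$. Write $\la\down{j}{j-2}$ for the partition obtained from $\la$ by lowering one part $j$ to $j-2$, and $\la\down{j,j}{j-1,j-1}$ for the one obtained by lowering two parts $j$ to $j-1$.

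\begin{theorem}[{\cite[Thm.~4.2]{CFKLY}}]
\label{thm:main}
Let $\la$ be a partition of $n$. If $n\geq2$, then
\begin{equation}
\label{eq:rec}
t(\la)=\sum_{\substack{j\geq2\\ m_j\text{ odd}}}t\Bigl(\la\down{j}{j-2}\Bigr)
+\sum_{\substack{j\geq1\\ m_j\geq2}}2\Bigl\lfloor\frac{m_j}{2}\Bigr\rfloor\,t\Bigl(\la\down{j,j}{j-1,j-1}\Bigr).
\end{equation}
For every $n$, one has $t(\la)=\Green^\la_{\rho_2(n)}(-1)$.
\end{theorem}

\subsection{Proof of the main theorem}

The starting point is a consequence of Theorem~\ref{thm:E}.

\begin{corollary}
\label{cor:trace}
We have $t(\mu)=\tr E_\mu$. This number depends only on the multiset of nonzero parts of $\mu$.
\end{corollary}

\begin{proof}
Since $E_\mu^2=1$, its trace is an integer, and so equals its own value at $q=0$. That value is the trace of the permutation matrix of $e$. By Lemma~\ref{lem:S}, $S_i\Omega_\mu$ is a nonzero multiple of $\Omega_{s_i\mu}$, so $S_iE_\mu S_i^{-1}$ satisfies \eqref{eq:E} and equals $E_{s_i\mu}$. Deleting a zero part only relabels the letters in an order-preserving way.
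\end{proof}

We first prove \eqref{eq:rec} for distinct parts, then for all partitions, and finally check that the Green's polynomial values obey it too.

\subsubsection{Distinct parts}

Let $n\geq3$. Define the \emph{height} of a word $u$ to be $u_n-u_1$, and put
\[
\pi'=T_1\pi T_{n-1}^{-1}=X_2T_2\cdots T_{n-2}.
\]

\begin{lemma}
\label{lem:triangular}
Let $u=avb\in\TT(\la)$, where $a$ and $b$ are letters, and let $c$ be the last letter of $v$. Modulo words of greater height than $u$,
\[
X_1u=q^{1-\la_a}\,u,\qquad X_nu=q^{\la_b-1}\,u,\qquad
\pi'u=q^{\chi(c=a)-\chi(c=b)}\,a\,\pi(v)\,b .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:T}, think of $x$ as a letter traveling to the right. In the first term it passes $y$. In the second term it \emph{stops}, and $y$ travels on in its stead. Under $T^{-1}$ a stop leaves behind a larger letter than a pass would have left, and under $T$ a smaller one.

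The operator $X_1=\pi T_{n-1}^{-1}\cdots T_1^{-1}$ sends the first letter through the rest of the word and returns the traveler to the front. The term without stops is $u$, with a factor $q^{-1}$ for each of the other $\la_a-1$ letters $a$. In every other term, the first letter has strictly decreased and the last has weakly increased.

Similarly, $X_n=T_{n-1}\cdots T_1\pi$ brings the last letter to the front and sends it back to the end. The term without stops is $q^{\la_b-1}u$. In every other term, the last letter has strictly increased and the first has weakly decreased.

Finally, $\pi'$ sends $c$ past $b$ by $T^{-1}$, brings it to the front, and sends it past $a$ by $T$. A stop at the first step raises the last letter, and a stop at the last step lowers the first letter.
\end{proof}

\begin{proposition}
\label{prop:distinct}
The recurrence \eqref{eq:rec} holds when $\la$ has distinct parts.
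\end{proposition}

\begin{proof}
For $\la=\langle2\rangle$ both sides are $1$, so let $n\geq3$ and $E=E_\la$. For rows $a$ and $b$, let $M^{a,b}$ be the joint generalized eigenspace of $X_1$ and $X_n$ with eigenvalues $q^{1-\la_a}$ and $q^{\la_b-1}$. The parts of $\la$ are distinct, so these pairs of eigenvalues are distinct, and Lemma~\ref{lem:triangular} gives
\[
M_\la=\bigoplus_{a,b}M^{a,b}.
\]
From \eqref{eq:E} we get $EX_1E=\pi^{-1}T_1^{-1}\cdots T_{n-1}^{-1}=X_n^{-1}$. Hence $E$ exchanges $M^{a,b}$ and $M^{b,a}$, and
\begin{equation}
\label{eq:split}
t(\la)=\sum_a\tr\bigl(E|_{M^{a,a}}\bigr).
\end{equation}

Filter $M_\la$ by the spans of the words of height at least $h$, for $h\in\ZZ$. In the associated graded space, the joint eigenspace of $X_1$ and $X_n$ corresponding to $(a,a)$ is spanned by the words $ava$, all of height $0$. If $\la_a=1$ there are no such words, and $M^{a,a}=0$. Otherwise, let $\nu$ be the composition obtained from $\la$ by subtracting $2$ from $\la_a$. Taking generalized eigenspaces commutes with passing to the associated graded space, so we obtain an isomorphism
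\[
M^{a,a}\longrightarrow M_\nu,\qquad
\sum_vc_v\,ava+(\text{words of positive height})\longmapsto\sum_vc_v\,v .
\]
The operators $T_2,\ldots,T_{n-2}$ and $\pi'$ preserve the filtration, and they commute with $X_1$ and $X_n$ by Proposition~\ref{prop:bernstein}. The isomorphism carries them to the operators $T_1,\ldots,T_{n-3}$ and $\pi$ on $M_\nu$; for $\pi'$ this is Lemma~\ref{lem:triangular} with $a=b$.

We claim that it carries $E$ to $E_\nu$. The first two relations in \eqref{eq:E} for $\nu$ hold because
\[
ET_{k+1}=T_{(n-2-k)+1}E\qquad\text{and}\qquad E\pi'=T_{n-1}\pi^{-1}T_1^{-1}E=(\pi')^{-1}E .
\]
For the third, let $\Omega'$ be the component of $\Omega_\la$ in $M^{a,a}$. The projection onto $M^{a,a}$ commutes with $E$, with $T_2,\ldots,T_{n-2}$, and with all the $X_j$. Thus $\Omega'$ is fixed by $E$ and corresponds to a multiple of $\Omega_\nu$. It is nonzero, since Lemma~\ref{lem:cyclic} gives $M^{a,a}=K[X_1^{\pm1},\ldots,X_n^{\pm1}]\,\Omega'$. The claim now follows from the uniqueness in Theorem~\ref{thm:E}.

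By Corollary~\ref{cor:trace}, the term of \eqref{eq:split} indexed by $a$ is therefore $t(\nu)=t\bigl(\la\down{\la_a}{\la_a-2}\bigr)$.
\end{proof}

\begin{example}
For $\la=\langle2,1\rangle$, the operator $E=S_1\gamma$ fixes $211-q\cdot112$ and exchanges $121-q\cdot211$ with $112-q\cdot121$. The space $M^{1,1}$ is spanned by $121+(1+q)\cdot112$, which is fixed by $E$. The lines $M^{1,2}$ and $M^{2,1}$ are exchanged, and $M^{2,2}=0$. Thus $t(\langle2,1\rangle)=t(\langle1\rangle)=1$.
\end{example}

\subsubsection{Repeated parts}

Two rows of equal length can be removed by hand. This reduction appears in \cite[\S5.1]{CFKLY} and \cite[\S5.1]{KimInvolution}.

\begin{lemma}
\label{lem:pair}
If $\la=\nu\cup\langle j,j\rangle$ is a partition of $n$ and $N=\lfloor n/2\rfloor$, then $t(\la)=2^j\binom Nj\,t(\nu)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:trace}, we may use the composition $\langle j,\nu_1,\nu_2,\ldots,j\rangle$, with $d$ parts. In the formula $e=\sigma\gamma$ we may then take $\sigma$ to be a product of $s_2,\ldots,s_{d-2}$, which ignore the letters $1$ and $d$. So a word is fixed exactly when $k\mapsto n+1-k$ exchanges the positions of its $1$'s with those of its $d$'s, and the remaining subword (with letters lowered by one) is self-evacuating of shape $\nu$. There are $\binom Nj$ ways to choose $j$ pairs of mirror positions, and $2^j$ ways to place the $1$'s in them.
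\end{proof}

\begin{proposition}
\label{prop:rec}
The recurrence \eqref{eq:rec} holds for every partition of $n\geq2$.
\end{proposition}

\begin{proof}
Write $R(\la)$ for the right side of \eqref{eq:rec}, and induct on $n$. By Proposition~\ref{prop:distinct}, we may assume that $\la=\nu\cup\langle j,j\rangle$ with $j\geq1$. Adjoining $\langle j,j\rangle$ preserves the parity of every multiplicity and raises $\lfloor m_j/2\rfloor$ by one. So $R(\la)$ is obtained from $R(\nu)$ by adjoining $\langle j,j\rangle$ to each shape and adding the term $2\,t(\nu\cup\langle j-1,j-1\rangle)$. By Lemma~\ref{lem:pair}, which is trivially true for a pair of zero parts,
\[
R(\la)=2^j\binom{N-1}{j}R(\nu)+2^j\binom{N-1}{j-1}t(\nu).
\]
We may replace $R(\nu)$ by $t(\nu)$: they are equal by induction if $|\nu|\geq2$, and otherwise $N=j$ and the coefficient vanishes. Pascal's rule then gives $R(\la)=2^j\binom Njt(\nu)=t(\la)$.
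\end{proof}

\subsubsection{Green's polynomials}

Put $g(\la)=\Green^\la_{\rho_2(|\la|)}(-1)$. The following recurrence is due to Kim \cite{KimSpringer}; we derive it from the Pieri rule.

\begin{proposition}
\label{prop:green}
The numbers $g(\la)$ satisfy \eqref{eq:rec}.
\end{proposition}

\begin{proof}
Let $c_{\la\nu}(z)$ be the coefficient of $P_\la$ in $p_2P_\nu$. Since $p_{\rho_2(n)}=p_2\,p_{\rho_2(n-2)}$,
\[
g(\la)=\sum_{\nu\,\vdash\,n-2}(-1)^{b(\la)-b(\nu)}\,c_{\la\nu}(-1)\,g(\nu).
\]
In terms of elementary symmetric functions, $p_2=\mathsf e_1^2-2\mathsf e_2$. The Pieri rule \cite[III (3.2)]{Macdonald} says that for $|\la|=|\kappa|+s$, the coefficient of $P_\la$ in $\mathsf e_sP_\kappa$ is the product of $z$-binomial coefficients
\[
\prod_{j\geq1}\qbin{m_j}{\la'_j-\kappa'_j},
\]
where the multiplicities $m_j$ are those of $\la$. Thus only partitions $\nu$ obtained by removing two cells from $\la$ contribute. Write $[m]=1+z+\cdots+z^{m-1}$.

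If both cells lie in column $j$, then $\nu=\la\down{j,j}{j-1,j-1}$ and
\[
c_{\la\nu}(z)=[m_j][m_j-1]-2\qbin{m_j}{2},
\]
which equals $-2\lfloor m_j/2\rfloor$ at $z=-1$. The cells lie in adjacent rows, so $b(\la)-b(\nu)$ is odd. This gives the second sum in \eqref{eq:rec}.

If the cells lie in columns $j>k$, put $\delta=\chi(k=j-1)$. The two orders of removal and the term $-2\mathsf e_2$ give
\[
c_{\la\nu}(z)=[m_j][m_k+\delta]+[m_k][m_j]-2[m_j][m_k]=\delta\,z^{m_k}[m_j].
\]
(If the cell in column $k$ cannot be removed first, then $m_k=0$ and the second term vanishes, as it should.) For $k=j-1$ we have $\nu=\la\down{j}{j-2}$, and $b(\la)-b(\nu)=\la'_j+\la'_{j-1}-2$ has the parity of $m_{j-1}$. The signs cancel, leaving the value of $[m_j]$ at $z=-1$, which is $\chi(m_j\text{ is odd})$. This gives the first sum in \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The recurrence is Proposition~\ref{prop:rec}. By Proposition~\ref{prop:green}, $g$ satisfies it too. Since $t(\la)=g(\la)=1$ for $|\la|\leq1$, we conclude that $t=g$.
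\end{proof}

\section{Open problems and remarks}
\label{sec:remarks}

\subsection{Origins of the method}

The ingredients used above have well-known antecedents. Stembridge \cite{Stembridge} counted self-evacuating tableaux as a trace, using canonical bases; here a congruence modulo $q$ suffices. The appearance of Robinson--Schensted and Knuth relations at $q=0$ goes back to Date--Jimbo--Miwa \cite{DJM}; see also \cite{LT}. The vectors $\wh u$ are the images of link patterns under a known homomorphism from link modules of the periodic Temperley--Lieb algebra to the XXZ spin chain \cite{MDSA}, and the second half of the proof of Lemma~\ref{lem:S} is the usual calculation with such patterns. The height filtration is an explicit case of the Mackey filtration, or geometric lemma \cite{BZ}, for an induced module. Finally, Ciubotaru and He \cite{CH} used Springer theory to relate twisted traces on tempered modules of graded Hecke algebras to Green's polynomials at $-1$. What is added here is the explicit link between such a trace and evacuation (Theorem~\ref{thm:E}), and its direct evaluation (Proposition~\ref{prop:distinct}).

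\subsection{Kostka--Foulkes polynomials}

The proof in \cite{CFKLY} goes through a finer statement, which interprets each Kostka--Foulkes polynomial at $-1$ as a signed count of fixed points \cite[Thm.~4.7]{CFKLY}. Our argument bypasses that statement and does not reprove it.

\subsection{Bijections}

Equation~\eqref{eq:split} accounts for the recurrence term by term, but through linear maps. The problem of finding a bijective proof, posed in \cite[\S5.1]{CFKLY}, is not settled here.

\begin{question}
Can one extract a bijection between self-evacuating tabloids from the isomorphisms $M^{a,a}\to M_\nu$?
\end{question}

\end{document}
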